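# A direct proof that the distance function of a planar WDC set is a DC aura

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokorný and Zajíček proved that the distance function of a closed locally WDC set in the plane is a DC aura for that set. Their proof rests on a local classification of planar WDC sets and on a separate theorem about distances to DC graphs. We give a short proof from the definition, which needs neither result and gives an explicit DC decomposition. We also show that the compact planar WDC sets form an $F_\sigma$ family, and that the theorem fails in every dimension $m\ge3$.

## 1. Introduction

A function is *DC* if it is a difference of two convex functions. We write $\partial f$ for the Clarke generalized gradient, $d_A=\operatorname{dist}(\cdot,A)$, and $U_r$ for the open disc of radius $r$ about the origin.

A *DC aura* for $A\subset\mathbb R^m$ is a DC function $f:\mathbb R^m\to[0,\infty)$ with $f^{-1}(0)=A$ for which $0$ is a *weakly regular value*. This means that there are no sequences $x_i\notin A$ and $u_i\in\partial f(x_i)$ with $x_i\to x\in A$ and $u_i\to0$. A set is *WDC* if it has a DC aura. It is *locally WDC* if it agrees with a WDC set near each of its points. These sets were introduced by Pokorný and Rataj [9].

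Fu, Pokorný and Rataj [3, Question 2] asked whether the distance function of a WDC set is always a DC aura. The best previous result is the following.

**Theorem 1** (Pokorný–Zajíček [12, Theorem 3.3]). *Let $M\subset\mathbb R^2$ be a nonempty closed locally WDC set. Then $d_M$ is a DC aura for $M$. In particular, $M$ is WDC.*

**The known proof.** The proof in [12], the only one I know of, is a case analysis built on two substantial theorems:

* the local classification of planar WDC sets by "DC sectors", due to Pokorný, Rataj and Zajíček [10];
* the theorem that the distance to the graph of a DC function $\mathbb R\to\mathbb R$ is DC [11], proved by polygonal approximation, a concave mixing lemma and a compactness argument.

The later characterization of planar sets with DC distance function [13] also builds on these papers. The case $m\ge3$ is left open in [11, 12, 13], even for DC graphs.

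**What is new.** Section 2 proves Theorem 1 without describing the local shape of $M$ and without approximation. The starting point is that, if $g-h$ is a suitably scaled aura, then every normal to the set gives a unit segment in a subdifferential of $g$. Weak regularity then follows from Rolle's theorem. The DC property follows because disjoint segments crossing a strip are ordered. The graph theorem of [11] comes out as a by-product.

Section 3 contains two further results, neither of which is used in Section 2. To my knowledge both are new.

**Corollary 2.** *The nonempty compact WDC sets form an $F_\sigma$ subset of the space of nonempty compact subsets of $\mathbb R^2$ with the Hausdorff metric.*

The class obtained in [12, Theorem 4.1(i)] is $F_{\sigma\delta\sigma}$.

**Theorem 3.** *For each $m\ge3$ there is a DC function on $\mathbb R^{m-1}$ whose graph, a WDC set in $\mathbb R^m$, has a distance function that is not DC.*

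**Standard facts.** Besides elementary properties of convex and Lipschitz functions, we use only the following.

* **(A)** [2, §§2.1–2.3] For locally Lipschitz functions, $\partial f$ is nonempty and locally bounded, $0\in\partial f(x)$ at a local extremum, and $\partial(f_1\pm f_2)\subset\partial f_1\pm\partial f_2$. For convex functions, $\partial$ is the usual subdifferential. Rolle's theorem holds in Lebourg's form: if $a\ne b$ and $f(a)=f(b)$, then $\xi\perp b-a$ for some $y$ in the open segment $(a,b)$ and some $\xi\in\partial f(y)$.
* **(B)** [1, §§2.2, 3.3, 3.4] Outside a nonempty closed set $A$, the function $d_A$ is locally semiconcave, hence locally DC. For $x\notin A$, the set $\partial d_A(x)$ is the convex hull of the vectors $(x-a)/|x-a|$, where $a$ runs over the points of $A$ nearest to $x$.
* **(C)** [4] A locally DC function on $\mathbb R^m$ is DC.

## 2. Proof of Theorem 1

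By (B) and (C), it suffices to work near a point of $M$, which we take to be $0$. Near $0$, the function $d_M$ equals $d:=d_A$ for some WDC set $A\ni0$. Let $f=g-h$ be a DC aura for $A$, with $g$ and $h$ convex. By weak regularity, after multiplying $f$ by a positive constant, there is $r>0$ such that
$$|\xi|>1\qquad\text{whenever } y\in U_{4r}\setminus A \text{ and } \xi\in\partial f(y).\tag{1}$$
We show that $d$ satisfies the weak regularity condition at the point $0$ and is DC on $U_r$.

Call $(a,n)$ a *normal pair* if $a$ is a point of $A$ nearest to some $x\in U_r\setminus A$ and $n=(x-a)/|x-a|$. Since $0\in A$, we then have $|a|\le2|x|<2r$.

### Step 1. Normals give unit segments in $\partial g$

First we show that
$$d\le f\quad\text{on }U_{2r}.\tag{2}$$
Given $x\in U_{2r}$, let $y$ minimize $f(y)+|y-x|$ over $\mathbb R^2$. Comparison with the point $0$ gives $|y-x|\le|x|$, so $y\in U_{4r}$. By (A), $\partial f(y)$ contains a vector of norm at most $1$, so $y\in A$ by (1). Comparison with the point $x$ now gives $d(x)\le|y-x|\le f(x)$.

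Next, for every normal pair $(a,n)$,
$$p+tn\in\partial g(a)\qquad\text{whenever } p\in\partial h(a)\text{ and }0\le t\le1.\tag{3}$$
Indeed, let $x$ be as in the definition of the pair. As $y\to a$,
$$f(y)\ge t\,d(y)\ge t\big(|x-a|-|x-y|\big)=\langle tn,y-a\rangle+o(|y-a|).$$
Add the inequality $h(y)\ge h(a)+\langle p,y-a\rangle$ and use $h(a)=g(a)$ to get
$$g(y)\ge g(a)+\langle p+tn,y-a\rangle+o(|y-a|).$$
Since $g$ is convex, this proves (3).

### Step 2. Weak regularity

If $q\in\partial g(y)$, then
$$g(y)-g(0)\le\langle q,y\rangle\le g(2y)-g(y).$$
As $y\to0$, both bounds equal $g'(0;y)+o(|y|)$, where $g'(0;\cdot)$ is the directional derivative. The same holds for $h$. Subtracting, we obtain
$$\langle\xi,y\rangle=f(y)+o(|y|)\quad\text{as }y\to0,\text{ uniformly for }\xi\in\partial g(y)-\partial h(y).\tag{4}$$
This applies to every $\xi\in\partial f(y)$. By (3), it also applies when $(y,\xi)$ is a normal pair.

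Suppose that $x_i\notin A$, $x_i\to0$, $u_i\in\partial d(x_i)$ and $u_i\to0$. We may assume that $x_i/|x_i|\to e$. Let $w$ be a unit vector perpendicular to $e$. Put $\delta_i=d(x_i)$, and let $N_i$ be the set of unit vectors $n$ with $x_i-\delta_in\in A$. Applying (4) to the normal pairs $(x_i-\delta_in,n)$ gives
$$\langle n,x_i\rangle=\delta_i+o(|x_i|)\qquad\text{uniformly for }n\in N_i.\tag{5}$$
By (B), $u_i\in\operatorname{conv}N_i$, so (5) also holds with $u_i$ in place of $n$. Hence $\delta_i=o(|x_i|)$.

Now (5) shows that $\langle n,e\rangle\to0$ uniformly for $n\in N_i$. So each element of $N_i$ is within $o(1)$ of $w$ or of $-w$. Both signs occur for large $i$, because $u_i\to0$. Choose $n_i^\pm\in N_i$ with $n_i^\pm\to\pm w$.

The function $f$ vanishes at the two points $x_i-\delta_in_i^\pm$. Rolle's theorem gives a point $y_i$ strictly between them and $\xi_i\in\partial f(y_i)$ with $\xi_i\perp n_i^+-n_i^-$. The $\xi_i$ are bounded, so $\langle\xi_i,w\rangle\to0$.

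Since $|y_i-x_i|<\delta_i$, we have $y_i\notin A$ and $y_i/|x_i|\to e$. Also $f(y_i)=O(\delta_i)=o(|x_i|)$, because $f$ is Lipschitz near $0$. So (4) gives $\langle\xi_i,e\rangle\to0$. Thus $\xi_i\to0$, contradicting (1).

### Step 3. The normal pairs lie on one Lipschitz curve in $\mathbb R^2\times S^1$

For each $a\in A$ fix some $p(a)\in\partial h(a)$. To each normal pair attach the open unit segment
$$I(a,n)=\{a+p(a)+tn:\ 0<t<1\}.$$
These segments all lie in a bounded set. If $z\in I(a,n)$ and $\tilde z\in I(\tilde a,\tilde n)$, then $z-a\in\partial g(a)$ and $\tilde z-\tilde a\in\partial g(\tilde a)$ by (3). Monotonicity of $\partial g$ gives $|a-\tilde a|^2\le\langle z-\tilde z,a-\tilde a\rangle$, so
$$|a-\tilde a|\le|z-\tilde z|.\tag{6}$$
In particular the segments are pairwise disjoint: $z=\tilde z$ forces $a=\tilde a$, and then $n=\tilde n$.

Some coordinate of $n$ satisfies $|n_j|>1/2$. Hence $I(a,n)$ crosses both lines $z_j=k/4$ and $z_j=(k+1)/4$ for some integer $k$. Sort the normal pairs into finitely many classes according to $j$, $k$ and the sign of $n_j$.

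Consider one class. By symmetry, suppose that $j=1$ and $n_1>0$. Let $\alpha$ and $\beta$ be the heights at which $I(a,n)$ crosses the left and the right line, and put $s=\alpha+\beta$. Disjoint segments meet the two lines in the same order, so any two pairs in the class satisfy
$$|\alpha-\tilde\alpha|+|\beta-\tilde\beta|=|s-\tilde s|.$$
By (6), $a$ is therefore a Lipschitz function of $s$. So is the polar angle $\arctan\big(4(\beta-\alpha)\big)$ of $n$. Both functions are defined on a bounded subset of $\mathbb R$, and they extend to Lipschitz functions on a compact interval.

Thus each class lies on a Lipschitz curve. Joining these finitely many curves gives a Lipschitz curve
$$(\gamma,\nu):[0,1]\to\mathbb R^2\times S^1$$
that passes through every normal pair.

### Step 4. A convex function that controls $d$ outside $A$

Define the convex Lipschitz function
$$\phi(x)=\frac12\int_0^1\big|\langle x-\gamma(s),\nu'(s)\rangle\big|\,ds.$$
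We claim that $\phi-d$ is convex on every segment contained in $U_r\setminus A$.

Parametrize the segment as $x(t)=x_0+tv$ with $|v|=1$. Put $D(t)=d(x(t))$ and $\Phi(t)=\phi(x(t))$. These functions are Lipschitz, so it suffices to prove
$$D'(t_2)-D'(t_1)\le\Phi'(t_2)-\Phi'(t_1)\tag{7}$$
at points $t_1<t_2$ where both are differentiable.

Put $\lambda(s)=\langle\nu(s),v\rangle$. Let $E$ be the relatively open set of those $s\in[0,1]$ for which the line $\gamma(s)+\mathbb R\nu(s)$ strictly separates $x(t_1)$ from $x(t_2)$. For $s\in E$, this line contains a point $x(t_s)$ with $t_1<t_s<t_2$. Since $\nu'\perp\nu$, for almost every $s\in E$ we have
$$\big|\langle x(t)-\gamma(s),\nu'(s)\rangle\big|=|\lambda'(s)|\,|t-t_s|.$$
For $s\notin E$ the integrand is still convex in $t$. Differentiating from the right under the integral sign gives
$$\Phi'(t_2)-\Phi'(t_1)\ge\int_E|\lambda'(s)|\,ds\ge\mathcal L^1(\lambda(E)),$$
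where $\mathcal L^1$ is Lebesgue measure. The last inequality follows by summing over the component intervals of $E$.

To prove (7), it remains to show that $\lambda(E)$ contains every $c$ with $D'(t_1)<c<D'(t_2)$. For such $c$, the function $D(t)-ct$ attains its minimum over $[t_1,t_2]$ at an interior point $t_*$. Let $(a,n)=(\gamma(s),\nu(s))$ be a normal pair arising from $x(t_*)$. Then $|x(t)-a|\ge D(t)$, with equality at $t_*$. So $|x(t)-a|-ct$ also has a local minimum at $t_*$, and differentiating gives
$$c=\langle n,v\rangle=\lambda(s).$$
Since $D$ is $1$-Lipschitz, $|c|<1$. Hence the line $a+\mathbb Rn$, which passes through $x(t_*)$, is not parallel to $v$. So $s\in E$, and the claim follows.

### Step 5. The DC decomposition

Put $\psi=g+\phi-d$. Near each $z\in U_r$, the function $\psi$ has a convex minorant that agrees with it at $z$:

* if $z\notin A$, take $\psi$ itself, by Step 4;
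* if $z\in A$, take $h+\phi=\psi-(f-d)$, by (2).

A continuous function with this property is convex. Otherwise there would be a segment in $U_r$ and an affine function $\ell$ such that $\psi-\ell$ vanishes at the endpoints and has a positive maximum on the segment. Let $z$ be the last point at which this maximum is attained. Along the segment, the minorant at $z$ minus $\ell$ is convex and has a local maximum at $z$, so it is constant near $z$. Then $\psi-\ell$ also attains its maximum beyond $z$, a contradiction.

Thus $d=(g+\phi)-\psi$ is DC on $U_r$. Together with Step 2, this proves Theorem 1. ∎

**Remark.** The proof of (3) and Steps 3–5 use only (2) and the fact that the DC function $f$ vanishes on $A$. Hence *a nonempty closed set $A\subset\mathbb R^2$ has a DC distance function if and only if some DC function $f\ge d_A$ vanishes on $A$.* Taking $f(x_1,x_2)=|x_2-\omega(x_1)|$ with $\omega$ DC recovers the main theorem of [11].

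**Sources of ideas.** The proof of (2) is the standard error-bound argument of Ekeland and Ioffe (see [5]). Formula (4) is the semismoothness of convex functions [7], and (6) is Minty's argument for monotone maps. The link between DC functions and segments on convex surfaces is due to Pavlica and Zajíček [8]. It is used in [9, 3] to bound the size of normal bundles. Step 3 is an elementary planar counterpart of those bounds, in the spirit of McMinn's theorem [6]. The function $\phi$ is a Crofton-type integral over normal lines. Using one correction for the turning of the normals and another along the set itself follows [11], where this is done for polygons.

## 3. Complements

### Proof of Corollary 2

For $j\in\mathbb N$, let $W_j$ be the family of nonempty compact sets $K\subset\overline U_j$ such that:

1. on $\overline U_{j+1}$, the function $d_K$ is a difference of two $j$-Lipschitz convex functions;
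2. $|u|\ge1/j$ whenever $0<d_K(x)<1/j$ and $u\in\partial d_K(x)$.

By (B) and (C), every member of $W_j$ is WDC. By Theorem 1 and compactness, every nonempty compact WDC set belongs to some $W_j$. It remains to show that $W_j$ is closed.

Let $K_i\in W_j$ and $K_i\to K$, so that $d_{K_i}\to d_K$ uniformly. Condition 1 passes to the limit by the Arzelà–Ascoli theorem. For condition 2, let $0<d_K(x)<1/j$ and $u\in\partial d_K(x)$. By semiconcavity, for large $C$ the function
$$y\mapsto d_K(y)-\langle u,y\rangle-C|y-x|^2$$
has a strict local maximum at $x$. For large $i$, the same expression with $K_i$ in place of $K$ therefore has a local maximum at a point $x_i$, where $x_i\to x$ and $0<d_{K_i}(x_i)<1/j$. By (A), $u+2C(x_i-x)\in\partial d_{K_i}(x_i)$. Letting $i\to\infty$ gives $|u|\ge1/j$. ∎

### Proof of Theorem 3

The graph $G$ of any DC function $\omega$ is WDC, with aura $(y,z)\mapsto|z-\omega(y)|$. Indeed, outside $G$ every generalized gradient of this function has last coordinate $\pm1$. It suffices to treat $m=3$, since we can then take the product with $\mathbb R^{m-3}$.

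We lower the cone $z=|y|$ so that it stays fixed over a spiral sequence of points, and show that the distance from the axis then oscillates too much. We write $X\gtrsim Y$ if $X\ge cY$ for an absolute constant $c>0$, and $X\asymp Y$ if also $Y\gtrsim X$.

**The spiral.** In $\mathbb R^2=\mathbb C$, put
$$\rho_k=k^{-1/2},\qquad y_k=\rho_k\,e^{2\pi\mathrm i\sqrt2\,k},\qquad F=\{0\}\cup\{y_k:k\ge1\}.$$
This is an inverted sunflower (Vogel) spiral. We claim that, for some $\sigma\in(0,1)$,
$$|a-b|\ge2\sigma|a|^2\qquad\text{for all distinct }a,b\in F.\tag{8}$$
We may assume that $a=y_k$, so that $|a|^2=1/k$. If $b=0$, or $b=y_j$ with $j>2k$, then $|a-b|\gtrsim\rho_k\ge1/k$. Otherwise $b=y_j$ with $j\le2k$. Put $l=|j-k|\ge1$. Since $|2l^2-q^2|\ge1$ for all integers $q$, we have $\operatorname{dist}(l\sqrt2,\mathbb Z)\gtrsim1/l$. Hence
$$|a-b|\ge|\rho_k-\rho_j|\gtrsim l\,k^{-3/2},\qquad |a-b|\ge2\sqrt{\rho_k\rho_j}\,\big|\sin(\pi\sqrt2\,l)\big|\gtrsim l^{-1}k^{-1/2}.$$
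Multiplying these two bounds proves (8).

**The surface.** Define
$$\eta(y)=\max\Big\{0,\ \max_{|b|\le2}\big(d_F(b)^2-|y-b|^2\big)\Big\}.$$
Then $\eta\ge0$, $\eta=0$ on $F$, and $\eta(y)+|y|^2$ is convex. Moreover,
$$\eta(y)\gtrsim|y|^2\,d_F(y)\qquad\text{for }|y|\le1.\tag{9}$$
To see this, let $a\in F$ be nearest to $y$, and assume that $\delta:=|y-a|>0$. Put
$$R=\max(\delta,\sigma|a|^2)\le1,\qquad b=a+R\,(y-a)/\delta.$$
Then $|b|\le2$. Also $d_F(b)=R$: if $R=\delta$ this holds because $b=y$, and otherwise it follows from (8). Thus $\eta(y)\ge R^2-(R-\delta)^2\ge R\delta$. Since $R\gtrsim2|a|^2+2\delta^2\ge|y|^2$, this gives (9).

Let $G$ be the graph of the DC function $\omega(y)=|y|-2\eta(y)$.

**The distance along the axis.** Put $P_t=(0,0,2t)$ and $u(t)=d_G(P_t)-\sqrt2\,t$. For every $y\in\mathbb R^2$,
$$\big|P_t-(y,\omega(y))\big|^2=2\big(t+\eta(y)\big)^2+2\big(t+\eta(y)-|y|\big)^2.\tag{10}$$
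So $u(t)\ge0$ for $t>0$, and taking $y=y_k$ shows that $u(\rho_k)=0$.

Let $t_k$ be the midpoint and $\varepsilon_k$ the length of $[\rho_{k+1},\rho_k]$. Then $t_k\asymp k^{-1/2}$ and $\varepsilon_k\asymp t_k^3$. Every $y$ satisfies at least one of
$$\big|t_k+\eta(y)-|y|\big|\ge\varepsilon_k/8,\qquad \eta(y)\ge\varepsilon_k/8,\qquad \big|t_k-|y|\big|\le\varepsilon_k/4.$$
In the third case $|y|\le1$ and $d_F(y)\ge\varepsilon_k/4$, so (9) gives $t_k\eta(y)\gtrsim t_k^3\varepsilon_k\asymp\varepsilon_k^2$. In the second case $t_k\eta(y)\gtrsim\varepsilon_k^2$ as well. So in all three cases the right side of (10), at $t=t_k$, exceeds $2t_k^2$ by an amount $\gtrsim\varepsilon_k^2$. Since $0\in G$, we also have $d_G(P_{t_k})\le2t_k$. Therefore
$$u(t_k)=\frac{d_G(P_{t_k})^2-2t_k^2}{d_G(P_{t_k})+\sqrt2\,t_k}\gtrsim\frac{\varepsilon_k^2}{t_k}\asymp\frac{\varepsilon_k}{k}.$$

Thus the chord slope of $u$ drops by $4u(t_k)/\varepsilon_k\gtrsim1/k$ from the left half of $[\rho_{k+1},\rho_k]$ to the right half. Suppose that $u=u_1-u_2$ with $u_1,u_2$ convex on $\mathbb R$. Then the chord slope of $u_2$ rises by at least this amount across each of these non-overlapping intervals. This is impossible, because $\sum1/k=\infty$ while the slopes of $u_2$ on $[0,1]$ are monotone and bounded. Hence $u$ is not DC, and neither is $d_G$. ∎
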